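\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Optimal Rates for the Extreme Value Refinement of the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller (2019) approximates a sum of $n$ i.i.d.\ variables with a Pareto-like tail by the extreme value limit of its $k$ largest terms plus a conditionally normal remainder. For a suitable variance input, we determine the exact worst-case order of the error as a function of $n$ and $k$. The resulting rate improves on the known one by a power of $n$ for all values of the tail parameters. For finite variance and a sufficiently accurate Pareto tail it is $n^{-1/2}$, although the third moment is infinite, and a skewness correction improves it to $n^{-1}$. The upper bounds hold in a weighted total variation distance, and they control the relative error of all upper tail probabilities. Whenever the rate is slower than $n^{-1}$, no approximation that uses the same information has a better one.

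\textbf{AMS 2020 subject classification: }60F05, 60G70, 60E07

\textbf{Key words and phrases: }Heavy tails, total variation, minimax rates
\end{abstract}

\section{Introduction}

Let $S_n$ be the sum of i.i.d.\ variables $X_1,\ldots,X_n$ with mean zero and distribution function $F$. Suppose that the left tail of $F$ is light and that $1-F(x)\sim(x/\omega)^{-1/\xi}$ for some $1/3<\xi<1$. The normalized sum has a normal limit if $\xi\le1/2$ and a stable limit otherwise, but near $\xi=1/2$ either limit is approached very slowly.

M\"uller (2019) obtains a better approximation by treating the $k$ largest summands separately. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process, let $Z$ be an independent standard normal variable, and put $\tau_n=\omega(n/\Gamma_k)^\xi$. His approximation to $S_n$ is
\begin{equation}
n^\xi\omega\sum_{i=1}^k\Gamma_i^{-\xi}-n^\xi\frac{\omega}{1-\xi}\Gamma_k^{1-\xi}+n^{1/2}(v_2(\tau_n))_+^{1/2}Z, \label{mu}
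\end{equation}
where $v_2(x)$ approximates the variance of $F$ truncated at $x$. If the density of $F$ is Pareto up to a relative error $O(x^{-\delta/\xi})$, his Theorem 1 bounds the Kolmogorov distance between $S_n$ and (\ref{mu}) by a multiple of
\begin{equation}
(k/n)^\delta k^{1/2}+k/n+
\begin{cases}
n^{-1/2}(n/k)^{3\xi-1}&\text{for }\xi<1/2\\
k^{-\xi}&\text{for }\xi\ge1/2.
\end{cases}\label{old}
\end{equation}
No choice of $k$ and $\delta$ makes this as small as $n^{-1/2}$.

The first two terms in (\ref{old}) are the cost of approximating the \emph{joint} law of $k$ order statistics. For the sum, much less is needed. Let $\nu$ be the measure on $(0,\infty)$ with $\nu((x,\infty))=(x/\omega)^{-1/\xi}$, and let $b_n$ be the scale of $S_n$. Replacing $F$ by $\nu$ on $(x,b_n]$, while keeping the mean and the second moment below $b_n$ fixed, changes the log characteristic function of $S_n/b_n$ by roughly
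\begin{equation}
n\int_x^{b_n}\Bigl(e^{ity/b_n}-1-\frac{ity}{b_n}+\frac{t^2y^2}{2b_n^2}\Bigr)d(F-\nu)(y)
=O\Bigl(\frac{n}{b_n^{3}}\int_1^{b_n}y^{2-(1+\delta)/\xi}dy\Bigr). \label{heur}
\end{equation}
The right-hand side does not depend on the threshold $x$. This suggests that a large $k$ costs nothing, and that matching one more moment reduces the error further.

Theorem 1 below confirms both suggestions. It holds in total variation, with a weight that decays like the tail of $F$. Theorem 2 shows that the bound for (\ref{mu}) has the exact order for each $k$ it covers, and that the error in (\ref{heur}) is unavoidable for any approximation with the same inputs.

Separate treatment of the extreme summands goes back at least to Cs\"org\H{o}, Haeusler and Mason (1988), and it underlies the Normex method of Kratz (2014). Kratz and Prokopenko (2023) extend that method to random vectors. They retain the largest summand and obtain the rate $n^{3\xi-3/2}$ for $1/3\le\xi<1/2$, up to a slowly varying factor. For the stable limit itself, Li, Xu and Yang (2023) prove a total variation bound of order $n^{1-2\xi}+n^{-\delta}$, up to a logarithm, when both tails are heavy. Signed corrections to the limit laws are developed in Hall (1982), Christoph and Wolf (1992), Lam, Blanchet, Burch and Bazant (2011) and Burov (2026), and Rozovskii (1989) gives tail approximations with vanishing relative error. The approximations studied here are probability distributions determined by three or four numbers, and a single bound covers their center and their tail.

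Several of our tools are borrowed. For truncated series representations of stable and infinitely divisible laws, and the normal approximation of their remainders, see Bentkus, G\"otze and Paulauskas (1996), Bentkus, Juozulynas and Paulauskas (2001) and Asmussen and Rosi\'nski (2001). Chi (2014) matches higher cumulants of such remainders. Combining Lindeberg's replacement argument with the extraction of a smooth component of the summands is also a known device; compare Bally and Caramellino (2016) and Li, Xu and Yang (2023).

We state and discuss the results in Section 2 and prove them in Section 3.

\section{Assumptions and Main Results}

Let $p\in\{2,3\}$ be the number of moments to be matched. For $p=2$, the following condition collects the assumptions of M\"uller (2019).

\begin{condition}
There are $x_0,\delta,\omega,L_F>0$ and $1/(p+1)<\xi<1$ such that $F$ has mean zero, $\int_{-\infty}^0|x|^{p+1}dF(x)\le L_F$, and $dF=(1+h)d\nu$ on $[x_0,\infty)$ with $|h(x)|\le L_Fx^{-\delta/\xi}$.
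\end{condition}

Write $\alpha=1/\xi$, $\gamma=(1+\delta)/\xi$ and $m_j(x)=\int_{(-\infty,x]}y^jdF(y)$. Let $b_n$ equal $n^{1/2}$, $(n\log n)^{1/2}$ or $n^\xi$ according as $\xi<1/2$, $\xi=1/2$ or $\xi>1/2$. Besides $(\omega,\xi)$, the approximation uses real inputs $\theta_2,\ldots,\theta_p$. Define
\[
v_j(x)=\theta_j+\int_{b_n}^xy^jd\nu(y),\qquad
\Delta_n=\sum_{j=2}^pnb_n^{-j}|\theta_j-m_j(b_n)|,
\]
where the integral is negative for $x<b_n$. The leading choice is $\theta_j=m_j(b_n)$, so that $\Delta_n=0$.

Let $V=(v_2(\tau_n))_+$. Put $D=0$ if $p=2$ or $V=0$. Otherwise, let $D$ be the point of $[-2\tau_n,2\tau_n]$ nearest to $2v_3(\tau_n)/V$. The approximation is
\begin{equation}
W_{n,k}=n^\xi\omega\sum_{i=1}^k\Gamma_i^{-\xi}-n^\xi\frac{\omega}{1-\xi}\Gamma_k^{1-\xi}+
\begin{cases}
(nV)^{1/2}Z&\text{if }D=0\\
(\frac{nV}{2})^{1/2}Z+D\bigl(N-\frac{nV}{2D^2}\bigr)&\text{if }D\ne0,
\end{cases}\label{W}
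\end{equation}
where, given $Z$ and $(\Gamma_i)$, $N$ is Poisson with mean $nV/(2D^2)$. For $p=2$ this is (\ref{mu}). Its error will be measured by
\[
R_p(k,n)=\frac{n}{b_n^{p+1}}\Bigl(\frac nk\Bigr)^{(p+1)\xi-1}+\varepsilon_n+\frac1n,
\qquad
\varepsilon_n=\frac{n}{b_n^{p+1}}\int_1^{b_n}y^{p-\gamma}dy.
\]

The letters $c$ and $C$ stand for positive constants that depend only on $p$ and the constants in Condition 1, and whose values may change from line to line. The notation $a\asymp a'$ means $c\le a/a'\le C$. For a small constant $c_*$, let $\bar k_n=c_*n$, except that $\bar k_n=n\exp(-\sqrt{\log n})$ in the boundary cases $\gamma\in\{2,\ldots,p\}$.

\begin{theorem}
Under Condition 1 there are constants $c_*,C,n_0>0$ such that, for $n\ge n_0$, $p\le k\le\bar k_n$ and $\Delta_n\le c_*$,

(a) for all $x\ge0$ and all Borel sets $B\subset\{y:|y|\ge x\}$,
\[
|\PP(S_n/b_n\in B)-\PP(W_{n,k}/b_n\in B)|\le C\,\frac{R_p(k,n)+\Delta_n}{(1+x)^{1/\xi}};
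\]

(b) the upper tail probabilities satisfy
\[
\sup_{s\in\mathbb R}\left|\frac{\PP(W_{n,k}>s)}{\PP(S_n>s)}-1\right|\le C\,\frac{b_n^{1/\xi}}{n}\,(R_p(k,n)+\Delta_n).
\]
\end{theorem}

Unlike (\ref{old}), $R_p(k,n)$ decreases in $k$.

\begin{lemma}
For $k^*\asymp\bar k_n$ we have $R_p(k^*,n)\asymp\varepsilon_n+1/n$. Up to logarithmic factors, which can occur only if $\xi=1/2$ or $\gamma=p+1$, this is of order $n^{-\beta_p}$ with
\[
\beta_p=\begin{cases}
\min\bigl(\frac{1+\delta}{2\xi}-1,\ \frac{p-1}2\bigr)&\text{for }\xi<1/2\\[2pt]
\min\bigl(\delta,\ (p+1)\xi-1,\ 1\bigr)&\text{for }\xi\ge1/2.
\end{cases}
\]
\end{lemma}

The lower bounds hold already in the Kolmogorov distance. Fix any $F_0$ that satisfies Condition 1. Let $\mathcal F$ be the class of distributions that satisfy it with the same $(p,x_0,\delta,\omega,\xi)$ and with $2L_F$ in place of $L_F$, and take $c_*$ as in Theorem 1 for this class.

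\begin{theorem}
For all sufficiently large $n$,

(a) there is an $F_1\in\mathcal F$ that agrees with $F_0$ outside $[x_0,b_n]$, has the same values of $m_2(b_n),\ldots,m_p(b_n)$, and satisfies
\[
\sup_s|\PP_{F_1}(S_n\le s)-\PP_{F_0}(S_n\le s)|\ge c\,\varepsilon_n;
\]

(b) for $p=2$ and $\theta_2=m_2(b_n)$, uniformly in $2\le k\le\bar k_n$,
\[
\sup_{F\in\mathcal F}\sup_s|\PP(S_n\le s)-\PP(W_{n,k}\le s)|\asymp R_2(k,n).
\]
\end{theorem}

\begin{table}[tbp]
\centering
\caption{Exponents $\beta$ of the Error Rates $n^{-\beta}$, Ignoring Logarithms}
\medskip
\begin{tabular}{l|ccc|ccc}
&\multicolumn{3}{c|}{Centered Pareto ($\delta=\xi$)}&\multicolumn{3}{c}{$\delta$ large}\\
$\xi$&$2/5$&$1/2$&$2/3$&$2/5$&$1/2$&$2/3$\\\hline
Normal or stable limit&$1/4$&$0$&$1/3$&$1/4$&$0$&$1/3$\\
Bound (\ref{old}), best $k$&$7/22$&$1/6$&$8/33$&$5/12$&$1/3$&$2/5$\\
Theorem 1, $p=2$&$1/2$&$1/2$&$2/3$&$1/2$&$1/2$&$1$\\
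Theorem 1, $p=3$&$3/4$&$1/2$&$2/3$&$1$&$1$&$1$
\end{tabular}
\end{table}

\noindent\emph{Remarks.}

1. Both approximations in Theorem 1 of M\"uller (2019) are cases of (\ref{W}). His part (a), for $\xi<1/2$, corresponds to $\theta_2=\EE[X_1^2]-\int_{b_n}^\infty y^2d\nu$. Then $\Delta_n\le Cnb_n^{-\gamma}\le C\varepsilon_n$, so that approximation attains the rate $R_2(k,n)$ without any modification. Theorem 2(b) holds for it with the same proof.

His part (b) corresponds to $\theta_2=\sigma^2(x)+\int_x^{b_n}y^2d\nu$, where $x=\omega(n/k)^\xi$ and $\sigma^2(x)=m_2(x)/F(x)-(m_1(x)/F(x))^2$. Here
\[
|\theta_2-m_2(b_n)|\le|\sigma^2(x)-m_2(x)|+\Bigl|\int_x^{b_n}y^2d(F-\nu)\Bigr|\le C(x^{-1/\xi}+x^{-\delta/\xi})\frac{b_n^2}{n},
\]
so $\Delta_n\le C(k/n+(k/n)^\delta)$. Even with this input, the factor $k^{1/2}$ disappears from (\ref{old}), and $k^{-\xi}$ improves to $k^{1-3\xi}$. The input $m_2(b_n)$ removes the remaining penalty for large $k$.

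2. The best exponent available from (\ref{old}) is below $1/2$ and at most $\delta$, and it is strictly below $\delta$ if $\xi\ge1/2$. It is therefore strictly smaller than $\beta_2$ for every $(\xi,\delta)$. Table 1 gives examples. With $k=k^*$ and $\Delta_n\le C\varepsilon_n$, the relative error in Theorem 1(b) also tends to zero at a polynomial rate for every $(\xi,\delta)$.

3. Consider any approximation, including a signed expansion, that depends on $F$ only through $\omega$, $\xi$, $m_2(b_n),\ldots,m_p(b_n)$ and the finite moments of order at most $p$. It is the same for $F_0$ and $F_1$, so its worst-case error is at least $c\varepsilon_n$. Thus $W_{n,k^*}$ is minimax rate optimal whenever $\varepsilon_n\ge c/n$. For $p=2$, this covers all cases with $\xi\le2/3$ or $\delta\le1$.

4. We do not claim optimality among all approximations when $\varepsilon_n=o(1/n)$, nor that the rate in Theorem 1(b) is sharp. The case $k=1$ and distributions with two heavy tails are not treated.

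\section{Proofs}

We compare both $S_n/b_n$ and $W_{n,k}/b_n$ with one infinitely divisible law. Write $b=b_n$, $e_n=\varepsilon_n+\Delta_n$ and $w(x)=\int_1^xy^{1-\alpha}dy$. For integers $m\ge2$, the ratio $b_m/m^\xi$ is nondecreasing, and
\[
mb_m^{-2}(1+w(b_m))\asymp1,\qquad mb_m^{-\alpha}\le C,\qquad \max(1,cm^{1/2})\le b_m\le m.
\]
Also $\varepsilon_n\to0$ and $\varepsilon_n\ge cn(b^{-\gamma}+b^{-p-1})$. Fix $x_1\ge\max(x_0,1)$ with $L_Fx_1^{-\delta/\xi}\le1/2$. Then $m_2(z)\asymp w(z)$ for $z\ge2x_1$.

On the scale $b$, let $F_n$ be the law of $X_1/b$, and put
\[
\lambda=n\omega^\alpha b^{-\alpha},\quad \nu_n(dy)=\alpha\lambda y^{-\alpha-1}dy,\quad g(s)=(\lambda/s)^\xi,\quad \kappa_j(x)=nb^{-j}v_j(bx).
\]
The points $g(\Gamma_i)$ form a Poisson process with intensity $\nu_n$, and $\kappa_j(x')-\kappa_j(x)=\int_x^{x'}y^jd\nu_n$. Let
\[
r_s=s\,g(s)^{p+1}=\lambda g(s)^{p+1-\alpha}=\lambda^{(p+1)\xi}s^{1-(p+1)\xi}.
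\]
This decreases in $s$ and is a constant multiple of $\int_0^{g(s)}y^{p+1}d\nu_n$. Moreover, $R_p(k,n)\asymp r_k+\varepsilon_n+1/n$.

Finally, put $T=2\bar k_n$, $x_*=g(T)$ and $z_*=bx_*=\omega(n/T)^\xi$. By taking first $c_*$ small and then $n_0$ large, we can make $z_*$ as large and $e_n$ as small as needed below. We can also ensure that $x_*\le1/2$, $n^{1/2}\le T\le n$ and $2c_0\le\kappa_2(1)\le C$ for a constant $c_0>0$.

For a finite signed measure $\mu$, define
\[
\|\mu\|=\sup_{x\ge0}\,(1+x)^\alpha|\mu|(\{y:|y|\ge x\}).
\]
The norm of a function is that of the measure with this density, and the norm of a random variable is that of its law. We use the following elementary inequalities without comment:
\begin{gather*}
\|\mu*\mu'\|\le C\|\mu\|\|\mu'\|,\qquad \int(1+|y|)d|\mu|\le C\|\mu\|,\qquad \|Y\|\le\EE(1+|Y|)^\alpha,\\
\|uY\|\le(1+|u|)^\alpha\|Y\|,\qquad \|Y_1+\cdots+Y_m\|\le m^\alpha\sum_i\|Y_i\|.
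\end{gather*}
The last one does not require independence. The norm of a mixture is at most the corresponding average of the norms. For $f$ with $j$ bounded continuous derivatives, let $\|f\|_j=\sum_{i=0}^j\|f^{(i)}\|$.

For a signed measure $M$ and $r\in\{1,p\}$, define
\begin{gather*}
[M]_r=\sum_{j=2}^r\Bigl|\int_{|y|\le1}y^{j-2}dM\Bigr|+\int_{|y|\le1}|y|^{r-1}d|M|+\bigl\|y^{-2}M|_{\{|y|>1\}}\bigr\|,\\
\Psi_M(t)=\int\frac{e^{ity}-1-ity}{y^2}dM(y),\qquad
\cA_Mf(x)=\int\frac{f(x-y)-f(x)+yf'(x)}{y^2}dM(y),
\end{gather*}
with the integrands extended to $y=0$ by continuity. The operator $\cA_M$ multiplies Fourier transforms by $\Psi_M$. For $M\ge0$ with $[M]_1<\infty$, let $I[M]$ be the infinitely divisible law with characteristic function $\exp\Psi_M$. It has mean zero, and its normal component has variance $M(\{0\})$.

Three lemmas prepare the proof of Theorem 1.

\begin{lemma}\label{taylor}
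Let $M,M'\ge0$ satisfy $[M]_1,[M']_1\le C$.

(a) $\|I[M]\|\le C$. If $H$ is a law with mean zero and $[my^2H]_1\le C$, then $\|H^{*j}\|\le C$ for all $j\le m$.

(b) For any signed measure $K$ and $r\in\{1,p\}$, $\|\cA_Kf\|\le C[K]_r\|f\|_{r+1}$, and $|\Psi_K(t)|\le C[K]_r$ for $|t|\le1$.

(c) $\|f*(I[M]-I[M'])\|\le C[M-M']_p\|f\|_4$ and $\|f*I[M/n]-f-n^{-1}\cA_Mf\|\le Cn^{-2}\|f\|_4$.
\end{lemma}

\begin{proof}
(a) Separate the jumps, or the summands, that exceed one in absolute value, and let $\mu$ be their intensity measure. Then $\|\mu\|\le C$. The law of their sum is dominated by $\sum_{i\ge0}\mu^{*i}/i!$, which has bounded norm. The remaining part has bounded mean and bounded fourth moment, and $\alpha<4$.

(b) For $|y|\le1$, the integrand of $\cA_Kf(x)$ equals
\[
\sum_{j=2}^r\frac{(-y)^{j-2}}{j!}f^{(j)}(x)+\frac{(-y)^{r-1}}{r!}\int_0^1(1-u)^rf^{(r+1)}(x-uy)du.
\]
With $\mu=y^{-2}K|_{\{|y|>1\}}$, the region $|y|>1$ contributes $f*\mu-\mu(\mathbb R)f+f'\int y\,d\mu$. Taking norms gives the first bound. The same expansion of $e^{ity}$ gives the second.

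(c) As Fourier transforms show, the two functions equal
\[
\int_0^1(\cA_{M-M'}f)*I[uM+(1-u)M']du\quad\text{and}\quad n^{-2}\int_0^1(1-u)(\cA_M^2f)*I[uM/n]du.
\]
Apply (a) and (b), noting that $\cA_M$ commutes with differentiation.
\end{proof}

If a law $\mu$ has a convolution factor that is normal with variance at least $c$, then $\|\mu\|_4\le C\|\mu\|$. The next lemma shows that Pareto summands with the same total second moment smooth almost as well.

\begin{lemma}\label{smooth}
Let $c_1>0$ and $1/b\le a<a'\le1$ satisfy $\int_a^{a'}y^2d\nu_n\ge c_1$. Suppose that laws $H,H_1$ and an integer $m\ge1$ satisfy $mH\ge c_1(\nu_n|_{(a,a']})*H_1$. Then $H^{*m}=f+\rho$ with
\[
\|f\|_4\le C\|H^{*m}\|,\qquad \|\rho\|\le Cm^6\|H\|\exp(-c\lambda a^{-\alpha}),
\]
where the constants may also depend on $c_1$.
\end{lemma}

\begin{proof}
Put $A=a'/a$. We have $\int_a^{a'}y^2d\nu_n=\alpha\lambda a^{2-\alpha}w(A)\asymp1$ and $\lambda a^{2-\alpha}\le C$. Since $w(A)\le A-1$, it follows that $A\ge1+c$. Hence $\Lambda=\nu_n((a,a'])\asymp\lambda a^{-\alpha}$, and clearly $\Lambda\ge c_1$.

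Let $\Pi=\Lambda^{-1}\nu_n|_{(a,a']}$, $q=c_1\Lambda/(2m)\le1/2$ and $\ell=\lfloor mq/2\rfloor$. If $\ell<16$, then $\Lambda\le C$ and we may take $f=0$. So assume $\ell\ge16$. Write $H=q\,\Pi*H_1+(1-q)H_2$, where the laws $\Pi*H_1$ and $H_2$ have norm at most $Cm\|H\|$. A variable with law $H^{*m}$ can then be written as $Y=\sum_{i\le N'}\eta_i+Y'$. Here $N'$ is binomial $(m,q)$, and the $\eta_i$ are i.i.d.\ with law $\Pi$ and independent of $(N',Y')$.

Let $\rho$ be the law of $Y$ restricted to $\{N'<\ell\}$. This event has probability at most $e^{-mq/8}$, and the conditional norm of $Y$ given $N'$ is at most $Cm^{\alpha+2}\|H\|$. This proves the bound on $\rho$. Furthermore, $H^{*m}-\rho=f_0*\mu$, where $f_0$ is the law of $Y_0=\sum_{i\le\ell}(\eta_i-\EE\eta_i)$ and $\mu$ is the law of $Y-Y_0$ restricted to $\{N'\ge\ell\}$. As $\|\mu\|\le C(\|Y\|+\|Y_0\|)$, it remains to show $\|f_0\|_4\le C$.

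Let $\varphi$ be the characteristic function of $\eta_1-\EE\eta_1$. From $\ell\,\EE\eta_1^2\asymp\ell a^2w(A)\asymp1$ we get $\ell|\varphi'(t)|\le C|t|$ and $\ell|\varphi^{(j)}(t)|\le C$ for $j\ge2$. Therefore
\begin{equation}
|(\varphi^\ell)^{(j)}(t)|\le C(1+|t|)^5|\varphi(t)|^{\ell-5},\qquad 0\le j\le5. \label{deriv}
\end{equation}
The density of $\eta_1/a$ on $[1,A]$ is decreasing and of order $y^{-\alpha-1}$. In particular, $|\varphi(t)|\le C_1/(a|t|)$ for a constant $C_1\ge1$.

For $1\le|t|\le2C_1/a$, put $A'=\min(A,1+1/(a|t|))\ge1+c$. Since $1-|\varphi(t)|^2=\EE[1-\cos t(\eta_1-\eta_2)]$,
\[
1-|\varphi(t)|^2\ge ca^2t^2\int_1^{A'}\!\!\int_1^{A'}\frac{(y-y')^2}{(yy')^{\alpha+1}}dy\,dy'\ge ca^2t^2w(A')\ge ca^2|t|w(A).
\]
The second inequality is clear for $A'\le4$, and otherwise follows by restricting to $y'\le2$ and $y\ge3$. The third uses the concavity of $w$ and $(A'-1)/(A-1)\ge1/|t|$. Hence $|\varphi(t)|^{\ell-5}\le e^{-c|t|}$ in this range.

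For $|t|>2C_1/a$, we have $|\varphi(t)|^{\ell-5}\le2^{16-\ell}(C_1/(a|t|))^{11}\le C|t|^{-11}$, because $\ell a\ge\ell a^2w(A)\ge c$. Fourier inversion and (\ref{deriv}) now give $(1+|x|^5)|f_0^{(j)}(x)|\le C$ for $j\le4$. This suffices, since $\alpha<4$.
\end{proof}

Let $\iota_y$ be the unit mass at $y$. Given $g(\Gamma_k)=x$, the last term of (\ref{W}), divided by $b$, has law $I[K_x]$, where
\[
K_x=\tfrac12V_x(\iota_0+\iota_{d_x}),\qquad V_x=(\kappa_2(x))_+.
\]
Here $d_x=0$ if $p=2$ or $V_x=0$, and otherwise $d_x$ is the point of $[-2x,2x]$ nearest to $2\kappa_3(x)/V_x$. The next lemma shows that these truncations are harmless.

\begin{lemma}\label{cum}
For $x_*\le x\le1/2$,
\[
\sum_{j=2}^p\Bigl|\int y^{j-2}dK_x-\kappa_j(x)\Bigr|\le Ce_n,\qquad \int|y|^{p-1}dK_x\le C(e_n+\lambda x^{p+1-\alpha}).
\]
\end{lemma}

\begin{proof}
Let $z=bx\in[z_*,b]$ and $q_j=\int_z^by^jd(F-\nu)$, so that $v_j(z)=m_j(z)+q_j+\theta_j-m_j(b)$. Put $\tilde\kappa_j=nb^{-j}(m_j(z)+q_j\mathbf 1[j\le\gamma])$. As $|q_j|\le Cb^{j-\gamma}$ for $j>\gamma$, we have $|\kappa_j(x)-\tilde\kappa_j|\le Ce_n$.

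If $j<\gamma$, then $|q_j|\le Cz^{j-\gamma}$. If $j=\gamma$, then $|q_j|\le C\log n$, $\alpha<j$, and $z_*$ grows faster than every power of $\log n$. So for $j\le\gamma$, the ratio $|q_j|/(z^{j-2}w(z))$ can be made uniformly as small as we wish. On the other hand, for large $z$,
\[
zm_2(z)-m_3(z)\ge\tfrac z2m_2(z/2)\ge czw(z),\qquad zm_2(z)+m_3(z)\ge zm_2(z)-C\ge czw(z).
\]
None of these constants depends on $c_*$. It follows that $\tilde\kappa_2\ge cnb^{-2}w(z)$ and, if $p=3$, that $|\tilde\kappa_3|\le x\tilde\kappa_2$. For $p=2$ this proves the first claim, and the second is trivial.

Let $p=3$ and $u=\int y\,dK_x=V_xd_x/2$. The pair $(V_x,u)$ arises from $(\kappa_2(x),\kappa_3(x))$ by taking the positive part of the first coordinate and then projecting the second onto $[-xV_x,xV_x]$. This map is Lipschitz, uniformly in $x\le1/2$, and it fixes $(\tilde\kappa_2,\tilde\kappa_3)$. The first claim follows, and so does $|u|\le|\tilde\kappa_3|+Ce_n$.

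For the second claim, note that $\int y^2dK_x=|d_xu|$. If $\alpha<3$, use $|d_x|\le2x$ and $|\tilde\kappa_3|\le C\lambda x^{3-\alpha}$. If $\alpha\ge3$, then $V_x\ge c$ and $|\tilde\kappa_3|\le Cn^{-1/2}\log z$. Hence $|d_xu|=2u^2/V_x\le C(e_n+n^{-1}z^{4-\alpha})$, and $n^{-1}z^{4-\alpha}\asymp\lambda x^{4-\alpha}$.
\end{proof}

\noindent\textbf{Proof of Theorem 1.}

Define
\[
M_F=ny^2F_n,\qquad M_x=K_{x_*}+y^2\nu_n|_{(x_*,x]}\quad(x_*\le x\le\infty),\qquad Q=I[M_\infty].
\]
We have $[M_F]_1,[M_x]_1\le C$. By Lemma \ref{taylor}(a), the laws $F_n^{*m}$ for $m\le n$ and $I[uM_x]$ for $0\le u\le1$ have bounded norms.

Call a law \emph{regular} if it equals $f+\rho$ with $\|f\|_4\le C$ and $\|\rho\|\le Cn^{-2}$. For $n/3\le m\le n$, the law $F_n^{*m}$ is regular by Lemma \ref{smooth} with $(a,a']=(x_1/b,1]$ and $H_1=\iota_0$.

The law $I[uM_x]$ is regular if $1/3\le u\le1$ and $\kappa_2(x\wedge1)\ge c_0$. Indeed, if $\kappa_2(x_*)\ge c_0/2$, it has a normal factor with variance at least $c_0/12$. Otherwise, $\int_a^{a'}y^2d\nu_n\ge c_0/2$ for $(a,a']=(x_*,x\wedge1]$. The law $H=I[uM_x/n]$ is the convolution of some law $H_1$ with a compound Poisson law whose intensity $(u/n)\nu_n|_{(a,a']}$ has mass at most $T/n\le1$. Thus $nH\ge(3e)^{-1}(\nu_n|_{(a,a']})*H_1$, and Lemma \ref{smooth} applies with $m=n$ and $\lambda a^{-\alpha}=T\ge n^{1/2}$.

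\medskip
\emph{Comparison of $S_n/b$ with $Q$.} We first show
\begin{equation}
[M_F-M_\infty]_p\le C(e_n+r_T). \label{MF}
\end{equation}
For $2\le j\le p$, the integrals of $y^{j-2}$ over $[-1,1]$ under $M_F$ and $M_\infty$ are both within $Ce_n$ of $nb^{-j}m_j(b)$. For $M_F$ this follows from the moment bound on the left tail, and for $M_\infty$ from Lemma \ref{cum}. Next, by Lemma \ref{cum} again,
\[
\int_{|y|\le1}|y|^{p-1}d|M_F-M_\infty|\le\int|y|^{p-1}dK_{x_*}+\frac{n}{b^{p+1}}\int_{-\infty}^{z_*}|y|^{p+1}dF+C\varepsilon_n\le C(e_n+r_T).
\]
The last term in $[M_F-M_\infty]_p$ is at most $Cn(b^{-\gamma}+b^{-p-1})\le C\varepsilon_n$. This proves (\ref{MF}).

With $G=I[M_\infty/n]$,
\[
F_n^{*n}-Q=\sum_{i=0}^{n-1}F_n^{*i}*G^{*(n-1-i)}*(F_n-G).
\]
In each term, one of the first two factors has exponent at least $n/3$ and is therefore regular, say equal to $f+\rho$. Since $F_n$ has mean zero, $f*F_n=f+n^{-1}\cA_{M_F}f$. Lemma \ref{taylor} thus gives $\|f*(F_n-G)\|\le Cn^{-1}[M_F-M_\infty]_p+Cn^{-2}$. The part involving $\rho$ contributes $O(n^{-2})$. Summing over $i$ and using $r_T\le r_k$, we obtain
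\begin{equation}
\|F_n^{*n}-Q\|\le C(e_n+r_k+1/n). \label{step1}
\end{equation}

\medskip
\emph{Comparison of $Q$ with $W_{n,k}/b$.} The variable
\[
U=\sum_{i:\Gamma_i<T}g(\Gamma_i)-\int_0^Tg(s)ds+Y_*,
\]
with $Y_*\sim I[K_{x_*}]$ independent of $(\Gamma_i)$, has law $Q$. Condition on $\Gamma_k=s$ and write $\tau=g(s)$. The earlier points $\Gamma_i$ are then ordered uniform variables on $(0,s)$, and the later ones form an independent Poisson process. Let $P_s$ be the law of
\[
\tau\Bigl(1+\sum_{i=1}^{k-1}\zeta_i-\frac{s}{1-\xi}\Bigr),
\]
where the $\zeta_i$ are i.i.d.\ with $\PP(\zeta_i>y)=y^{-\alpha}$ for $y\ge1$. The conditional law of $W_{n,k}/b$ is $P_s*I[K_\tau]$. For $s\le T$, the conditional law of $U$ is $P_s*I[M_\tau]$, and we put $\cD_s=P_s*(I[M_\tau]-I[K_\tau])$.

Lemma \ref{taylor}(a) gives $\|b_k^{-1}\sum_{i<k}(\zeta_i-\EE\zeta_i)\|\le C$, where $\EE\zeta_i=1/(1-\xi)$. Since $V_\tau\le C(1+\tau)^2$, the fourth moment of $I[K_\tau]$ is at most $C(1+\tau)^4$. Therefore
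\begin{equation}
\|P_s\|,\ \|P_s*I[K_\tau]\|,\ \|\cD_s\|\le CB_s,\qquad B_s=(1+\tau b_k)^\alpha(1+|s-k|/k^{1/2})^\alpha, \label{crude}
\end{equation}
where the first two bounds hold for all $s>0$. Note that $\tau b_k\le\omega(k/s)^\xi$, because $b_m/m^\xi$ is nondecreasing.

Let $J=[k/2,2k]\subset(0,T]$. We claim that if $s\in J$, or if $x_*\le\tau\le1/2$, then
\begin{equation}
\|\cD_s\|\le CB_s\bigl(e_n+1/n+r_s(1+s^p\mathbf 1[s\notin J])\bigr). \label{fine}
\end{equation}
If $s\in J$ and $\tau>1/2$, then $r_s\ge c$ and (\ref{crude}) suffices. So let $x_*\le\tau\le1/2$. Lemma \ref{cum}, applied at $x_*$ and at $\tau$, yields
\begin{equation}
[M_\tau-K_\tau]_p\le C(e_n+r_s). \label{MK}
\end{equation}

Suppose first that $\kappa_2(\tau)\ge c_0$. Then $I[M_\tau/2]$ is regular, and so is $I[K_\tau/2]$, which has a normal factor with variance at least $c_0/4$. Now (\ref{fine}) follows from (\ref{MK}), Lemma \ref{taylor}(c) and
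\[
I[M_\tau]-I[K_\tau]=(I[M_\tau/2]+I[K_\tau/2])*(I[M_\tau/2]-I[K_\tau/2]).
\]

Suppose instead that $\kappa_2(\tau)<c_0$. Then $c_0\le\int_\tau^1y^2d\nu_n\le\int_\tau^\infty y\,d\nu_n=s\tau/(1-\xi)$, so that $r_s\ge cs^{-p}$. For $s\notin J$, (\ref{fine}) now follows from (\ref{crude}). For $s\in J$, write $P_s=H^{*(k-1)}$, where $H$ is the law of $\tau\zeta_1+u$ for a number $u$ with $|u|\le C$. Since $\tau\zeta_1$ has law $s^{-1}\nu_n|_{(\tau,\infty)}$, we have $(k-1)H\ge\frac14(\nu_n|_{(\tau,1]})*\iota_u$. By Lemma \ref{smooth}, $P_s=f+\rho$ with $\|f\|_4\le CB_s$ and $\|\rho\|\le Ck^6e^{-cs}\le Cr_s$. Lemma \ref{taylor}(c) and (\ref{MK}) complete the proof of (\ref{fine}).

It remains to integrate over $\Gamma_k$. The variable $(\Gamma_k-k)/k^{1/2}$ has a bounded fourth moment, so (\ref{fine}) gives
\begin{equation}
\EE\bigl[\|\cD_{\Gamma_k}\|\mathbf 1[\Gamma_k\in J]\bigr]\le C(e_n+r_k+1/n). \label{center}
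\end{equation}
For $s\in(0,T]\setminus J$, we use $B_s\le C(k+s)^8(1+\tau)^\alpha$ to obtain
\begin{equation}
\|\cD_s\|\le C(k+s)^{12}(1+s^{-(p+1)/2})(e_n+1/n+\lambda^{(p+1)\xi}). \label{off}
\end{equation}
If $\alpha<2$, this follows from (\ref{crude}), since $\lambda=\omega^\alpha$ and $\tau^\alpha=\lambda/s$. If $\alpha\ge2$, use (\ref{fine}) for $\tau\le1/2$, and use (\ref{crude}) with $(1+\tau)^\alpha\le C\tau^{p+1}$ for $\tau>1/2$. In both ranges, $\tau^{p+1}\le\lambda^{(p+1)\xi}(1+s^{-(p+1)/2})$.

Now $\PP(\Gamma_k\notin J)\le2e^{-ck}$, and $\EE\Gamma_k^{-5(p+1)/8}\le C$ because $k\ge p$. Also $\lambda^{(p+1)\xi}\le k^3r_k$. By (\ref{off}) and H\"older's inequality with exponents $(10,5/4,10)$, the contribution of $(0,T]\setminus J$ also obeys the bound in (\ref{center}).

Finally, $\PP(\Gamma_k>T)\le e^{-T/8}$. By (\ref{crude}) and the Cauchy--Schwarz inequality, the law of $W_{n,k}/b$ restricted to this event has norm $O(1/n)$. On the same event, given the number $j<k$ of points below $T$, $U$ is distributed as $x_*\sum_{i\le j}\zeta_i-Tx_*/(1-\xi)+Y_*$. This has norm at most $CT^5$, so the restricted law of $U$ also has norm $O(1/n)$.

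Thus $Q$ and the law of $W_{n,k}/b$ differ by at most $C(e_n+r_k+1/n)$ in norm. Together with (\ref{step1}), this proves part (a).

\medskip
For part (b), let $x\ge0$ and let $A\ge1$ be a constant. Consider the $n$ disjoint events that $X_i$ is the only summand above $b(x+A)$ and that $S_n-X_i\ge-bA$. Since $\|F_n^{*(n-1)}\|\le C$,
\[
\PP(S_n>bx)\ge n\bigl(1-F(b(x+A))\bigr)(1-CA^{-\alpha})\ge c\lambda(1+x)^{-\alpha}
\]
for $A$ large enough. Dividing the bound in (a) by this gives the claim for $s=bx\ge0$. For $s<0$, use (a) with $x=0$ and $\PP(S_n>s)\ge c\lambda$.\ \rule{0.5em}{0.5em}

\bigskip
\noindent\textbf{Proof of Lemma 1.}

At $k=k^*$, the first term of $R_p$ is $O(nb^{-p-1})$, or $O(nb^{-p})$ in the boundary cases, where $\gamma\le p$. Either way it is $O(\varepsilon_n)$. The exponents follow because $\varepsilon_n$ is of order $nb^{-\gamma}$, $nb^{-p-1}\log n$ or $nb^{-p-1}$ according as $\gamma$ is below, equal to or above $p+1$.\ \rule{0.5em}{0.5em}

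\bigskip
\noindent\textbf{Proof of Theorem 2.}

Let $\chi\ge0$ be a nonzero smooth function with compact support in $(0,t_0)$, where $t_0\le1$ is a small constant. If two laws have characteristic functions $\phi,\tilde\phi$ and Kolmogorov distance $d$, then
\begin{equation}
\Bigl|\int\chi(t)(\phi(t)-\tilde\phi(t))dt\Bigr|\le Cd. \label{test}
\end{equation}
This follows by integration by parts, since the Fourier transform of $\chi$ has an integrable derivative. Below, $0<t\le t_0$, and all remainders are uniform in $t$, $k$ and $F\in\mathcal F$.

(a) Let $\psi$ be a smooth probability density with compact support in $(1/2,1)$. With $z$ running through the numbers $b,b/2,b/4,\ldots$ that are at least $2x_1$, define
\[
dF_1(y)=dF_0(y)+\eta\sum_zz^{-\gamma-1}\psi^{(p+1)}(y/z)\,dy.
\]
The added terms have disjoint supports in $[x_1,b]$, are bounded by $C\eta y^{-\gamma-1}$, and have vanishing moments of orders $0,\ldots,p$. So for a small constant $\eta>0$, $F_1$ belongs to $\mathcal F$ and has the required moments.

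Let $\varphi_j$ be the characteristic function of $X_1/b$ under $F_j$, and let $\hat\psi$ be that of $\psi$. Then
\[
n(\varphi_1(t)-\varphi_0(t))=(-it)^{p+1}\frac{\eta n}{b^{p+1}}\sum_zz^{p+1-\gamma}\hat\psi(tz/b)=(-it)^{p+1}\varepsilon_n'(1+O(t))
\]
with $\varepsilon_n'\asymp\varepsilon_n$. By Lemma \ref{taylor}(a), $\varphi_1(t)^j\varphi_0(t)^{n-1-j}=1+O(t)$ uniformly in $j$. Telescoping gives $\varphi_1(t)^n-\varphi_0(t)^n=(-it)^{p+1}\varepsilon_n'(1+O(t))$. For small $t_0$, the claim follows from (\ref{test}).

(b) The upper bound is Theorem 1. By part (a), the worst-case error is at least $c\varepsilon_n$. It therefore suffices to show that, for every $F\in\mathcal F$, the Kolmogorov distance $d$ between $S_n$ and $W_{n,k}$ satisfies
\begin{equation}
d\ge c(r_k+1/n)-C\varepsilon_n. \label{lower}
\end{equation}
Let $\phi_S$, $\phi_Q$ and $\phi_W$ be the characteristic functions of $S_n/b$, $Q$ and $W_{n,k}/b$. By the proof of Lemma 1, $e_n+r_T+n^{-2}\le C\varepsilon_n$.

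Since $\kappa_2$ is increasing, Lemma \ref{cum} gives $V_x=\kappa_2(x)+O(\varepsilon_n)$ for all $x\ge x_*$. Hence, for $s\le T$ and $\tau=g(s)$,
\[
\Psi_{M_\tau}(t)-\Psi_{K_\tau}(t)=\int_0^\tau\Bigl(e^{ity}-1-ity+\frac{t^2y^2}2\Bigr)d\nu_n+O(\varepsilon_n)=-ic_2t^3r_s\,\vartheta_s(t)+O(\varepsilon_n),
\]
where $c_2=\alpha/(18-6\alpha)$, $|\vartheta_s(t)|\le1$ and $|\vartheta_s(t)-1|\le t\tau$. Conditioning on $\Gamma_k$ as in the proof of Theorem 1 yields
\[
\phi_Q(t)-\phi_W(t)=-ic_2t^3r_k\,\EE\bigl[(\Gamma_k/k)^{1-3\xi}\,\Theta_{\Gamma_k}(t)\bigr]+O(\varepsilon_n).
\]
Here $\Theta_s=0$ for $s>T$, and otherwise, with $\hat P_s$ the characteristic function of $P_s$,
\[
\Theta_s(t)=\vartheta_s(t)\hat P_s(t)\int_0^1\exp\Psi_{uM_\tau+(1-u)K_\tau}(t)\,du.
\]
We have $|\Theta_s|\le1$. On the set $J_A=\{s:k/A\le s\le T,\ |s-k|\le Ak^{1/2}\}$, both $\tau$ and the first absolute moments of the laws involved are bounded, by (\ref{crude}) and Lemma \ref{taylor}(a). So $|\Theta_s(t)-1|\le C_At$ on $J_A$.

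The weights $(\Gamma_k/k)^{1-3\xi}$ have mean at least one, and they are uniformly integrable over $k\ge2$ because $3\xi-1<2$. Also $\PP(\Gamma_k\notin J_A)\le2/A+A^{-2}+e^{-T/8}$. Choosing first $A$ large and then $t_0$ small, we make the real part of the expectation at least $1/2$ for all large $n$. Thus
\begin{equation}
-\operatorname{Im}(\phi_Q(t)-\phi_W(t))\ge ct^3r_k-C\varepsilon_n. \label{im}
\end{equation}

Next, write $\Psi=\Psi_{M_F}$. By (\ref{MF}) and Lemma \ref{taylor}(b),
\[
\phi_S-\phi_Q=(1+\Psi/n)^n-\phi_Q=-\frac{\Psi^2e^\Psi}{2n}+O(\varepsilon_n).
\]
If $\xi\le1/2$, then $1/n\le C\varepsilon_n$, and (\ref{lower}) follows from (\ref{test}) and (\ref{im}). If $\xi>1/2$, then $\nu_n=\nu$ and $[M_F-y^2\nu]_1\to0$. So $\Psi(t)$ converges uniformly to the stable exponent $c_3(-it)^\alpha$, with $c_3>0$. The square of this limit has imaginary part $-c_3^2t^{2\alpha}\sin\pi\alpha>0$. For small $t_0$ we conclude that
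\[
-\operatorname{Im}(\phi_S(t)-\phi_Q(t))\ge(ct^{2\alpha}-o(1))/n-C\varepsilon_n.
\]
Adding (\ref{im}) and applying (\ref{test}) proves (\ref{lower}).\ \rule{0.5em}{0.5em}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Asmussen, S., and J. Rosi\'nski (2001): ``Approximations of small jumps of L\'evy processes with a view towards simulation,'' \emph{Journal of Applied Probability}, 38, 482--493.
\item Bally, V., and L. Caramellino (2016): ``Asymptotic development for the CLT in total variation distance,'' \emph{Bernoulli}, 22, 2442--2485.
\item Bentkus, V., F. G\"otze, and V. Paulauskas (1996): ``Bounds for the accuracy of Poissonian approximations of stable laws,'' \emph{Stochastic Processes and their Applications}, 65, 55--68.
\item Bentkus, V., A. Juozulynas, and V. Paulauskas (2001): ``L\'evy--LePage series representation of stable vectors: convergence in variation,'' \emph{Journal of Theoretical Probability}, 14, 949--978.
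\item Burov, S. (2026): ``A Gaussian-remainder hierarchy for sums of random variables with big-jump statistics,'' arXiv:2607.12357.
\item Chi, Z. (2014): ``Nonnormal small jump approximation of infinitely divisible distributions,'' \emph{Advances in Applied Probability}, 46; arXiv:1304.6326.
\item Christoph, G., and W. Wolf (1992): \emph{Convergence Theorems with a Stable Limit Law}. Akademie Verlag, Berlin.
\item Cs\"org\H{o}, S., E. Haeusler, and D. M. Mason (1988): ``A probabilistic approach to the asymptotic distribution of sums of independent, identically distributed random variables,'' \emph{Advances in Applied Mathematics}, 9, 259--333.
\item Hall, P. (1982): \emph{Rates of Convergence in the Central Limit Theorem}. Pitman, Boston.
\item Kratz, M. (2014): ``Normex, a new method for evaluating the distribution of aggregated heavy tailed risks,'' \emph{Extremes}, 17, 661--691.
\item Kratz, M., and E. Prokopenko (2023): ``Multi-normex distributions for the sum of random vectors. Rates of convergence,'' \emph{Extremes}, 26; arXiv:2107.09409.
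\item Lam, H., J. Blanchet, D. Burch, and M. Z. Bazant (2011): ``Corrections to the central limit theorem for heavy-tailed probability densities,'' \emph{Journal of Theoretical Probability}, 24; arXiv:1103.4306.
\item Li, X., L. Xu, and H. Yang (2023): ``Stable central limit theorem in total variation distance,'' arXiv:2312.04001.
\item M\"uller, U. K. (2019): ``Refining the central limit theorem approximation via extreme value theory,'' \emph{Statistics and Probability Letters}, 155, 108564. Results are quoted from arXiv:1802.00762.
\item Rozovskii, L. V. (1989): ``Probabilities of large deviations of sums of independent random variables with common distribution function in the domain of attraction of the normal law,'' \emph{Theory of Probability and its Applications}, 34, 625--644.
\end{list}

\end{document}
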